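# One identity and two test functions: a short proof of the Carles–Gallagher theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles and Gallagher proved that the rescaled density of a solution to the defocusing logarithmic Schrödinger equation converges to a universal Gaussian. We prove their theorem in full by inserting two explicit test functions into the balance laws for mass and momentum. A quadratic polynomial gives the uniform bounds and the second moment. An exponential gives the Fourier transform of the density, up to an error $O((\ln t)^{-1/2})$. The proof uses neither compactness nor any result on the Fokker–Planck equation.

## 1. Introduction

Let $d\ge1$, $\lambda>0$ and $\Sigma=\{u\in H^1(\mathbb R^d): |x|u\in L^2\}$. Consider

$$
i\partial_tu+\tfrac12\Delta u=\lambda u\ln|u|^2,\qquad u(0)=u_0\in\Sigma\setminus\{0\}. \tag{1}
$$

By a *solution* we mean a distributional solution $u\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);\Sigma)$ that conserves the mass $\|u\|_{L^2}^2$ and the energy

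$$
E=\tfrac12\|\nabla u\|_{L^2}^2+\lambda\int|u|^2\ln|u|^2 .
$$

There is exactly one solution [CG, Theorem 1.5 and §2.1], and it is the subject of the Carles–Gallagher theorem. Our proof uses only the properties in this definition.

Define $\tau$ by

$$
\tau\ddot\tau=2\lambda,\qquad \tau(0)=1,\quad\dot\tau(0)=0 .
$$

Put $\gamma(y)=e^{-|y|^2/2}$ and $\kappa=\|u_0\|_{L^2}/\|\gamma\|_{L^2}$, and define $v$ and $\rho$ by

$$
u(t,x)=\frac{\kappa}{\tau^{d/2}}\,v\Big(t,\frac x\tau\Big)\exp\Big(i\frac{\dot\tau}{\tau}\frac{|x|^2}2\Big),\qquad \rho=|v|^2 . \tag{2}
$$

**Theorem** ([CG, Theorem 1.7]). *For every solution of (1) the following hold.*

**(a)** *There is $C$ such that, for all $t\ge0$,*
$$
\int\big(1+|y|^2+|\ln\rho(t,y)|\big)\rho(t,y)\,dy+\frac{\|\nabla v(t)\|_{L^2}^2}{\tau(t)^2}\le C .
$$

**(b)** *As $t\to\infty$,* $\displaystyle\int(1,y,|y|^2)\,\rho(t,y)\,dy\to\int(1,y,|y|^2)\,\gamma^2(y)\,dy$.

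**(c)** *As $t\to\infty$, $\rho(t)\rightharpoonup\gamma^2$ weakly in $L^1(\mathbb R^d)$.*

### Previous proofs

The main difficulty is (c). To my knowledge there are two proofs of it, and they are the two cited in the recent account [CCF]. See [C] for a survey.

1. Carles and Gallagher eliminate the momentum from the hydrodynamic equations. This gives an equation for $\rho$ of second order in time and fourth order in space. They change time to $s=\frac12\ln\dot\tau$ and extract a weak limit of time translates by the Dunford–Pettis theorem. They show that the limit solves a Fokker–Planck equation and, separately, that it is stationary. They then identify it by the convergence theorem of [AMTU]. Carles, Carrapatoso and Hillairet [CCH] extend this scheme to isothermal fluids.

2. Ferriere [F] treats the equation for $\rho$ as a Fokker–Planck equation with source terms. He controls these by duality and by regularizing estimates for the semigroup. This gives the best known quantitative result, the sharp rate $(\ln t)^{-1/2}$ in the Wasserstein distance $W_1$.

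### What is new

The contribution of this paper is the proof. We keep the momentum $m=\tau^{-1}\operatorname{Im}(\bar v\nabla v)$ and observe that, for each $\eta\in\mathbb R^d$, the number

$$
\int e^{\,i\dot\tau\,\eta\cdot y+\dot\tau^2|\eta|^2/4}\,(\rho+i\eta\cdot m)\,dy
$$

is almost conserved: its time derivative is quadratically small in $\eta$. Comparing its values at times $0$ and $T$, with $\eta=\xi/\dot\tau(T)$, gives

$$
\Big|\int e^{i\xi\cdot y}\big(\rho(T,y)-\gamma^2(y)\big)\,dy\Big|\le C\,\frac{|\xi|+|\xi|^4}{\dot\tau(T)}
\qquad(\xi\in\mathbb R^d,\ \dot\tau(T)\ge1). \tag{3}
$$

This computation (§4) replaces the whole Fokker–Planck analysis in either earlier proof. It needs no second-order equation, change of time, subsequence, limit equation or semigroup estimate, and it also gives the first moment. Elsewhere we dispense with the asymptotic expansion of $\tau$, the Csiszár–Kullback inequality and the weighted interpolation inequality used in [CG].

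Sections 2–5 contain the complete proof, including the justification of the identities at the regularity $\Sigma$. Section 6 is not needed for the theorem. It shows that the same identity also gives Ferriere's sharp rate.

The rescaling (2), the balance laws (7), the dissipation law (9) and the use of $E$ to find the second moment come from [CG]. We derive what we need of them here. Correcting a test function so that large terms cancel is the idea of the perturbed test function method (see [E]). Our exponential is the generating function of the Hermite polynomials, used as in characteristic-function proofs of the central limit theorem.

### Notation

Constants $C$ depend only on $d$, $\lambda$ and $u_0$. Integrals without a specified domain are over $\mathbb R^d$, and the dot product on $\mathbb C^d$ is bilinear. Besides $\rho$ and $m$ we use

$$
S=\tau^{-2}\operatorname{Re}(\nabla v\otimes\nabla\bar v),\qquad K=\tau^{-2}\|\nabla v\|_{L^2}^2,\qquad M=\int\gamma^2,\qquad \langle y\rangle=\sqrt{1+|y|^2}.
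$$

Conservation of mass and the Cauchy–Schwarz inequality give

$$
\int\rho=M,\qquad \int|S|\le\int\operatorname{tr}S=K,\qquad \int\langle y\rangle|m|\le\|\langle y\rangle v\|_{L^2}\sqrt K. \tag{4}
$$

The function $\tau$ is convex and increasing, so $\tau\ge1$ and $0<\ddot\tau\le2\lambda$. It is therefore global, and grows at least linearly and at most quadratically. Multiplying $\ddot\tau=2\lambda/\tau$ by $\dot\tau$ and integrating gives

$$
\dot\tau^2=4\lambda\ln\tau . \tag{5}
$$

Thus $\dot\tau\to\infty$, and $\dot\tau$ is comparable to $\sqrt{\ln t}$ for large $t$.

## 2. The identity

A *test pair* consists of smooth functions $f:[0,T]\times\mathbb R^d\to\mathbb C$ and $g:[0,T]\times\mathbb R^d\to\mathbb C^d$ such that

$$
|f|+|\partial_tf|=O(\langle y\rangle^2),\qquad |\nabla f|+|g|+|\partial_tg|=O(\langle y\rangle),\qquad \nabla^kg=O(1)\quad(k=1,2,3).
$$

**Lemma.** *For every test pair, $Q(t)=\int(f\rho+g\cdot m)$ is absolutely continuous on $[0,T]$, and*

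$$
\begin{aligned}
\tau\dot Q={}&\int\big(\tau\partial_tf+\lambda\operatorname{div}g-2\lambda y\cdot g\big)\rho
+\int\big(\nabla f-\dot\tau g+\tau\partial_tg\big)\cdot m\\
&+\int\nabla g:S-\frac1{4\tau^2}\int\rho\,\Delta\operatorname{div}g .
\end{aligned} \tag{6}
$$

*Proof.* Like $u$, the function $v$ is continuous in $L^2$ and locally bounded in $\Sigma$. Hence it is weakly continuous in $\Sigma$. Substituting (2) into (1) gives

$$
i\partial_tv+\frac{\Delta v}{2\tau^2}=N,\qquad N=\lambda\big(\ln\rho+|y|^2+\ln(\kappa^2\tau^{-d})\big)v .
$$

We have $N\in L^2_{\rm loc}$, by $|v\ln\rho|\le C_\varepsilon(1+|v|^{1+\varepsilon})$ and Sobolev embedding.

For a smooth solution of $i\partial_tv+\Delta v/(2\tau^2)=N$, with any source $N$, the product rule gives

$$
\begin{aligned}
\tau\partial_t\rho+\operatorname{div}m&=2\tau\operatorname{Im}(\bar vN),\\
\partial_t(\tau m)+\operatorname{div}S-\frac{\nabla\Delta\rho}{4\tau^2}&=2\operatorname{Re}(\bar N\nabla v)-\nabla\operatorname{Re}(\bar Nv).
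\end{aligned}
$$

Each term is a product of two of $v,\nabla v,N$ (up to conjugation), or a derivative of such a product. These three functions lie in $L^2_{\rm loc}$. Mollifying $v$ and $N$ in $y$ and passing to the limit therefore proves both identities, as distributions, for our $v$.

Next, $\nabla(\rho\ln\rho)=(1+\ln\rho)\nabla\rho$, with the value $0$ where $v=0$. To see this, differentiate $\rho\ln(\rho+\delta)$ and let $\delta\to0$, using $|\ln\rho\,\nabla\rho|\le2|v\ln\rho||\nabla v|\in L^1_{\rm loc}$. For our $N$, the two identities thus become

$$
\tau\partial_t\rho+\operatorname{div}m=0,\qquad
\tau\partial_tm+\dot\tau m+\lambda(\nabla\rho+2y\rho)+\operatorname{div}S=\frac{\nabla\Delta\rho}{4\tau^2}. \tag{7}
$$

If $f$ and $g$ have compact support in $y$, then $Q$ is continuous. Testing (7) against $f$ and $g$ gives (6), and hence an integral formula for $Q(t)-Q(0)$ at every $t$. For a general pair, apply that formula to $\chi(y/R)(f,g)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $R\to\infty$. The integrands are dominated by a multiple of $\langle y\rangle^2\rho+\langle y\rangle|m|+|S|$, which is bounded in $L^1$ on $[0,T]$. ∎

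We will choose test pairs satisfying

$$
\tau\partial_tf=\lambda(2y\cdot g-\operatorname{div}g), \tag{8}
$$

so that the first integral in (6) vanishes.

## 3. A quadratic test pair: the bounds and the second moment

Take

$$
f=\frac{\dot\tau^2}2\Big(|y|^2-\frac d2\Big)-\lambda|y|^2,\qquad g=\dot\tau\,y,
$$

and write $V=\int(f\rho+g\cdot m)$. Since $\tau\ddot\tau=2\lambda$, both sides of (8) equal $\lambda\dot\tau(2|y|^2-d)$. Also $\nabla f-\dot\tau g+\tau\partial_tg=0$. So (6) reduces to

$$
\tau\dot V=\dot\tau K .
$$

On the other hand, (2) and (5) give

$$
\frac E{\kappa^2}-\lambda M\ln\kappa^2
=\frac12\int\Big|\frac{\nabla v}\tau+i\dot\tau yv\Big|^2+\lambda\int\rho\ln\rho-\frac{dM}4\dot\tau^2
=\mathcal E+V,
$$

where

$$
\mathcal E=\frac K2+\lambda\int(\ln\rho+|y|^2)\rho .
$$

Hence $\mathcal E+V$ is constant, and

$$
\mathcal E(T)+\int_0^T\frac{\dot\tau}\tau K\,dt=\mathcal E(0). \tag{9}
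$$

To bound $\mathcal E$ from below, apply $\ln z\le z$ to $z=e^{-|y|^2/4}/\rho$. This gives $-\rho\ln\rho\le\frac14|y|^2\rho+e^{-|y|^2/4}$, and so

$$
\rho|\ln\rho|\le\rho\ln\rho+\tfrac12|y|^2\rho+2e^{-|y|^2/4}.
$$

Therefore

$$
\mathcal E\ge\frac K2+\lambda\int\Big(|\ln\rho|+\frac{|y|^2}2\Big)\rho-C .
$$

With (9) and (4), **this proves (a)**, together with

$$
\int_0^\infty\frac{\dot\tau}\tau K\,dt\le C,\qquad \sup_{t\ge0}\int\langle y\rangle|m|\le C. \tag{10}
$$

Since $\mathcal E$ is bounded, so is $V$. The definition of $V$ then gives

$$
\frac{\dot\tau^2}2\,\Big|\int|y|^2\rho-\frac{dM}2\Big|
=\Big|V+\lambda\int|y|^2\rho-\dot\tau\int y\cdot m\Big|\le C(1+\dot\tau). \tag{11}
$$

## 4. An exponential test pair: the Gaussian

We prove (3). Fix $\xi\in\mathbb R^d$ and $T$ with $a:=\dot\tau(T)\ge1$. Put $\eta=\xi/a$ and take

$$
f=\exp\Big(i\dot\tau\,\eta\cdot y+\frac{\dot\tau^2|\eta|^2}4\Big),\qquad g=i\eta f .
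$$

Then $\nabla f=\dot\tau g$, and both sides of (8) equal $\lambda(2i\eta\cdot y+\dot\tau|\eta|^2)f$. So (6) reduces to

$$
\tau\dot Q=\int f\,\Big[\,i\lambda\big(2i\eta\cdot y+\dot\tau|\eta|^2\big)\,\eta\cdot m-\dot\tau\,\eta\cdot S\eta-\frac{\dot\tau^3|\eta|^4}{4\tau^2}\rho\,\Big].
$$

On $[0,T]$ we have $\dot\tau|\eta|\le|\xi|$, and hence $|f|\le e^{|\xi|^2/4}$. By (4) and (10),

$$
e^{-|\xi|^2/4}\,|\dot Q|\le C|\eta|^2(1+|\xi|^2)\Big(\frac1\tau+\frac{\dot\tau}\tau K+\frac{\dot\tau}{\tau^3}\Big).
$$

The three terms in the last bracket have integrals over $[0,T]$ at most $a/(2\lambda)$, $C$ and $1/2$, respectively. For the first we used $1/\tau=\ddot\tau/(2\lambda)$, and for the second (10). Since $|\eta|=|\xi|/a$ and $a\ge1$,

$$
e^{-|\xi|^2/4}\,|Q(T)-Q(0)|\le C\,\frac{|\xi|^2+|\xi|^4}a .
$$

At the endpoints, $f(T,y)=e^{|\xi|^2/4}e^{i\xi\cdot y}$ and $f(0,y)=1$. Using $\int|m|\le C$, we get

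$$
e^{-|\xi|^2/4}Q(T)=\int e^{i\xi\cdot y}\rho(T,y)\,dy+O\Big(\frac{|\xi|}a\Big),\qquad
e^{-|\xi|^2/4}Q(0)=Me^{-|\xi|^2/4}+O\Big(\frac{|\xi|}a\Big).
$$

Since $Me^{-|\xi|^2/4}=\int e^{i\xi\cdot y}\gamma^2(y)\,dy$ and $|\xi|^2\le|\xi|+|\xi|^4$, this proves (3).

## 5. Conclusion

**Proof of (b).** The masses agree by (4). For the first moment, take $\xi=\varepsilon e_j$ in (3), divide by $\varepsilon$ and let $\varepsilon\to0$. This gives $|\int y_j(\rho-\gamma^2)|\le C/\dot\tau\to0$. The second moment converges by (11), because $\int|y|^2\gamma^2=dM/2$.

**Proof of (c).** By (3) and Fourier inversion, $\int h\,(\rho(t)-\gamma^2)\to0$ for every $h\in C_c^\infty$.

Let $\varphi$ be measurable with $|\varphi|\le1$, and let $R\ge2$. Choose $h\in C_c^\infty$ with $|h|\le1$ and $\int_{|y|\le R}|\varphi-h|\le R^{-2}$. By (a), for all $t$,

$$
\int|\varphi-h|\,\rho\le\frac1R+2\int_{|y|>R}\rho+2\int_{\rho>R}\rho\le\frac1R+\frac C{R^2}+\frac C{\ln R}.
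$$

The same bound holds with $\gamma^2$ in place of $\rho$. Hence

$$
\limsup_{t\to\infty}\Big|\int\varphi\,(\rho(t)-\gamma^2)\Big|\le\frac C{\ln R}.
$$

Letting $R\to\infty$ proves (c) and completes the proof of the theorem. ∎

## 6. Complement: the sharp Wasserstein rate

Replacing the exponential by Mehler's formula recovers Ferriere's estimate. By Kantorovich–Rubinstein duality, the statement below says that $W_1(\rho(t)/M,\gamma^2/M)=O((\ln t)^{-1/2})$. As shown in [F], this rate is optimal when $u_0$ has nonzero momentum.

**Proposition** ([F]). *For every $1$-Lipschitz function $h$ and every $T\ge0$,*

$$
\Big|\int h\,(\rho(T)-\gamma^2)\Big|\le\frac Cb,\qquad\text{where } b=\sqrt{1+\dot\tau(T)^2}.
$$

*Proof.* By mollification we may assume that $h$ is smooth, with bounded derivatives of every positive order. Define $\alpha(t)\in[0,\pi/2)$ on $[0,T]$ by $\sin\alpha=\dot\tau/b$. Then

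$$
\cos\alpha\ge\cos\alpha(T)=\frac1b,\qquad \tan\alpha\le\dot\tau,\qquad \tau\dot\alpha=\frac{2\lambda}{b\cos\alpha}.
$$

With $d\mu=M^{-1}\gamma^2(z)\,dz$, take

$$
f=\int h(y\sin\alpha+z\cos\alpha)\,d\mu(z),\qquad g=\frac1b\int(\nabla h)(y\sin\alpha+z\cos\alpha)\,d\mu(z).
$$

Again $\nabla f=\dot\tau g$. Integration by parts in $z$ gives $\partial_\alpha f=b\cos\alpha\,(y\cdot g-\frac12\operatorname{div}g)$, which is (8).

Integration by parts in $z$ also removes each derivative falling on $\nabla h$, at the cost of a factor $C/\cos\alpha$. Therefore

$$
|g|\le\frac1b,\qquad|\nabla^kg|\le\frac Cb\tan^k\alpha\le\frac Cb\dot\tau^k\quad(k=1,2,3),\qquad|\partial_tg|\le\frac Cb\,\dot\alpha\,(|y|+\tan\alpha).
$$

By (6), (4) and (a),

$$
|\dot Q|\le\frac Cb\Big(\dot\alpha+\dot\alpha\tan\alpha\,\sqrt K+\frac{\dot\tau}\tau K+\frac{\dot\tau^3}{\tau^3}\Big).
$$

The first, third and fourth terms in the bracket have bounded integrals, by $\alpha<\pi/2$, (10) and (5), respectively. For the second,

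$$
\dot\alpha\tan\alpha\,\sqrt K\le\dot\alpha\sin\alpha\Big(\frac1{b\cos^2\alpha}+bK\Big)\le\frac d{dt}\Big(\frac1{b\cos\alpha}\Big)+2\lambda\frac{\dot\tau}\tau K,
$$

and the right side has bounded integral as well. Hence $|Q(T)-Q(0)|\le C/b$.

Finally, $f(0,y)=\int h\,d\mu$, while $|f(T,y)-h(y)|\le C\langle y\rangle/b$ and $|\int g\cdot m|\le C/b$. So $Q(0)=\int h\gamma^2+O(1/b)$ and $Q(T)=\int h\rho(T)+O(1/b)$. ∎
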